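\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\begin{document}
\title{Full Implementation through Intermediaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A principal observes which goods competing intermediaries sell to privately informed agents, but not the prices they charge. \citet{lixing} state that a quota on each intermediary's product mix implements the principal's target in every equilibrium if and only if a condition called (DU) holds. We show that the quota generally leaves prices undetermined, and that there are economies in which no regulation of an intermediary's own sales pins down the outcome. We then prove that (DU) is the exact condition for full implementation once fees may depend on market-wide sales. If it holds, an explicit, bounded and continuous fee schedule delivers the target goods and prices in every pure, mixed or correlated equilibrium. If it fails, no policy does. The positive result extends beyond quasi-linear utilities, and we apply it to insurance and income redistribution.

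\bigskip

\noindent Keywords: full implementation; intermediaries; adverse selection; Bertrand competition.

\medskip

\noindent JEL codes: D43, D82, H21, I13, L42.
\end{abstract}
\pagebreak

\section{Introduction}\label{sec_intro}
We ask when a principal who regulates only quantities can control both what agents consume and what they pay. In the model of \citet{lixing}, competing intermediaries post menus of goods and prices, and agents with private types choose among them. The principal then charges fees based on the goods sold. Her target is an incentive compatible and individually rational assignment of goods and prices, and she wants it to be the outcome of \emph{every} equilibrium.

Car sales give the leading example. A manufacturer sees which models leave each dealer's lot but cannot dictate retail prices. If the cost of serving a customer depends on his type, dealers compete for the cheap customers, and fixed invoice prices may fail to sustain the manufacturer's plan.

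The remedy of Li and Xing is a distribution regulation, which requires each intermediary to sell the target mix of goods. Their main theorem (Theorem 2) says that this policy implements the target in some equilibrium, and that it does so in every equilibrium if and only if the target satisfies (DU). That condition rules out cyclic exchanges of goods that leave the agents' total value unchanged.

The ``if'' part of this statement is incorrect. A dealer who must sell a fixed mix cares only about the average margin on that mix. Competition removes the average margin, but one model can still be overpriced and another underpriced. We show that this produces a continuum of equilibrium prices (Proposition \ref{prop_quota}). A better quota is not the answer. In a two-type economy that satisfies (DU), every policy that looks only at an intermediary's own sales, and leaves inactive intermediaries alone, fails (Proposition \ref{prop_own}).

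Our main result, Theorem \ref{thm_main}, determines what can be achieved by \emph{any} policy based on sales records. For every profit function and any number of competing intermediaries, a target can be fully implemented if and only if it satisfies (DU). The necessity part covers all policies rather than one candidate. The sufficiency part uses per-unit fees that are \emph{indexed} to market-wide sales. The fee on a good rises when the market oversells it and falls when the market undersells it, and all fees rise when too few agents are served. These fees are bounded, continuous and anonymous. They work however agents break ties and however intermediaries randomize, even if incentive constraints bind at the target.

To see why indexing helps, suppose one model is overpriced and another is underpriced. A dealer can now undercut on the first and leave the second to a rival. Market-wide sales do not change, so the dealer pays no surcharge. A price cut that draws customers away from their intended models does change market-wide sales, and it is punished.

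One qualification applies. If the target prices are the highest that support the target goods, our policy also levies a lump sum on all intermediaries, active or not, when too few agents are served. The sum can be arbitrarily small and is never paid in equilibrium. It cannot be dispensed with in general (Proposition \ref{prop_exit}).

The positive result extends to correlated equilibria and to utilities that are not quasi-linear (Theorem \ref{thm_general}). Under strict single crossing, it covers every incentive compatible and individually rational target. We apply this to insurance with arbitrary risk attitudes and to income redistribution.

\subsection{Related Literature}\label{sec_literature}
\paragraph{Intermediated implementation} The model, condition (DU) and the break-even fees on which we build are due to \citet{lixing}. So is the idea of using the cyclic monotonicity of \citet{rochet} to infer who consumes what from the distribution of sales. Their Section 4 also considers a policy that compares sales across intermediaries, for the purpose of partial implementation. We know of no later work that strengthens their main theorem.

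\paragraph{Adverse selection} Competition in contracts may have no pure equilibrium \citep{rs}. \citet{iw} and \citet{gsw} show that limited capacity can restore existence by discouraging offers that attract additional types. Our surcharge plays a similar role. The other components of our fee serve to eliminate unwanted equilibria.

\paragraph{Price competition} \citet{js} prove that the Bertrand outcome is the only correlated equilibrium outcome with one homogeneous good. We borrow from the Bertrand literature the idea of undercutting near the top of the price distribution. Here the undercut must be made on many goods at once without disturbing self-selection. For this we use the lattice structure of supporting prices, familiar from \citet{ss} and \citet{dg}. Our necessity proof combines the existence theorem of \citet{sz} with the jointly controlled lotteries of \citet{am}.

\bigskip

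Section \ref{sec_model} sets up the model and Section \ref{sec_results} states the results. Sections \ref{sec_extension} and \ref{sec_application} contain extensions and applications, and Section \ref{sec_conclusion} lists what remains open. Proofs not given in the text are in Appendix \ref{sec_proofs}.

\section{Model}\label{sec_model}
\subsection{Setup}\label{sec_setup}
\paragraph{Primitives} There are $I\geq 2$ intermediaries and a unit mass of agents. A mass $P(\theta)>0$ of agents has type $\theta$, which ranges over a finite set $\Theta$. The set $X$ of goods is finite and nonempty. Each agent picks one option from $X_0=X\cup\{0\}$, where $0$ means buying nothing and carries zero price, value and profit.

Buying $x$ at price $y\in\mathbb{R}$ gives type $\theta$ the utility $u(x,y,\theta)=v(x,\theta)-y$ and gives the seller the gross profit $\pi(x,y,\theta)$. The function $\pi$ is continuous and strictly increasing in $y$, and it may depend on $\theta$ in any way. We also assume that $\pi\to-\infty$ as $y\to-\infty$; only Theorem \ref{thm_main}(iii) uses this. Fix a price $\bar y$ such that $u(x,\bar y,\theta)<0$ for all $x\in X$ and all $\theta$.

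\paragraph{Target social choice rule} A target is a consumption rule $\hat x:\Theta\to X_0$ together with a price vector $\hat p\in\mathbb{R}^X$. Write $\Theta_x=\hat x^{-1}(x)$ and $m_x=P(\Theta_x)$, and assume that $m_x>0$ for every $x\in X$.\footnote{\citet{lixing} count the null good among the elements of $X$. Since $X$ may contain a worthless good, their convention is the case $m_0=0$ of ours.} With $p_0=0$, the set of \emph{supporting prices} is
\[
W=\left\{p\in\mathbb{R}^X: u(\hat x(\theta),p_{\hat x(\theta)},\theta)\geq u(x,p_x,\theta)\ \text{ for all }\theta\in\Theta,\ x\in X_0\right\}.
\]
The target is incentive compatible and individually rational (IC-IR) if $\hat p\in W$, which we assume throughout. The set $W$ has a largest element $\bar p$ (Lemma \ref{lem_lattice}). We call the target prices \emph{maximal} if $\hat p=\bar p$.

\paragraph{Intermediated implementation} Let $\nu_i(x)$ be the quantity of good $x$ sold by intermediary $i$. A \emph{policy} specifies real-valued fees $\psi_i(\nu_1,\dots,\nu_I)$, which are Borel measurable and bounded below. Given the policy, the game runs as follows:
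\begin{enumerate}
\item the intermediaries simultaneously post finite menus of bundles $(x,y)$;
\item each agent buys one posted bundle or nothing;
\item each intermediary $i$ collects its gross profit and pays $\psi_i$.
\end{enumerate}

An \emph{equilibrium} is a subgame perfect equilibrium. The agents' response is thus a Borel map that, at each profile of menus, distributes each type over its best offers. Intermediaries may mix, and we call an equilibrium \emph{pure} if they do not.

\begin{defn}\label{defn_ii}
An equilibrium \emph{achieves intermediated implementation} if, with probability one, almost all agents consume their target goods at the target prices, and each intermediary's expected net profit is zero. A policy \emph{fully implements} the target if it has an equilibrium and all of its equilibria achieve intermediated implementation.
\end{defn}

\paragraph{Notations} Market sales are $n_x=\sum_i\nu_i(x)$ for $x\in X$, and $n_0=1-\sum_{x\in X}n_x$. The target profit per unit of good $x$ is
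\[
\hat\pi(x)=\frac{1}{m_x}\sum_{\theta\in\Theta_x}P(\theta)\,\pi(x,\hat p_x,\theta).
\]
We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum, and $s^+=\max\{s,0\}$.

\subsection{Candidate Policies}\label{sec_policy}
A policy allows \emph{free exit} if $\psi_i=0$ whenever $\nu_i=0$. It is an \emph{own-sales policy} if $\psi_i=\psi(\nu_i)$ for a common function $\psi$ with $\psi(0)=0$. This is the baseline class of \citet{lixing}. Their \emph{distribution regulation} $\hat\psi_{distr}$ charges $\sum_x\hat\pi(x)\nu_i(x)$ if $\nu_i$ is a multiple of $(m_x)_{x\in X}$. Otherwise it charges a penalty that exceeds every attainable gross profit.

Our policy uses two constants. Let $\eta$ be the smallest positive difference between the masses of two subsets of $\Theta$. Let $B>0$ be a bound on $|\pi(x,y,\theta)-\hat\pi(x)|$ over all $x\in X$, $\theta\in\Theta$ and $y\in[\hat p_x,\bar y]$. Set
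\[
\lambda=\frac{2B}{\eta}\qquad\text{and}\qquad \kappa=\frac{7|X|B}{\eta^2}.
\]
The per-unit fee on good $x$ is
\begin{equation}\label{eqn_fee}
t_x(n)=\hat\pi(x)+\kappa\,(n_x-m_x)^+-\lambda\,(m_x-n_x)^++\kappa\,(n_0-m_0)^+.
\end{equation}
For a parameter $\varepsilon\geq0$, the \emph{indexed fee schedule} $\hat\psi_{index}$ charges intermediary $i$
\[
\sum_{x\in X}t_x(n)\,\nu_i(x)+\varepsilon\,(n_0-m_0)^+.
\]

\paragraph{Discussions} When market sales are on target, $\hat\psi_{index}$ charges $\hat\pi(x)$ per unit, whatever an intermediary's own mix. The second term of (\ref{eqn_fee}) deters price cuts that attract the wrong types. The third compensates a seller whose best customers have been drawn to other goods. The fourth stops the industry from profiting by restricting output. With $\varepsilon=0$, the policy allows free exit.

\paragraph{Key condition} The following condition is that of \citet{lixing}.

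\begin{defn}\label{defn_du}
The target satisfies \emph{(DU)} if, for all $k\geq2$ and all types $\theta_1,\dots,\theta_k$ with pairwise distinct targets in $X_0$,
\[
\sum_{j=1}^k v(\hat x(\theta_j),\theta_j)\neq\sum_{j=1}^k v(\hat x(\theta_{j+1}),\theta_j),\qquad\text{where }\theta_{k+1}=\theta_1.
\]
\end{defn}

Condition (DU) lets incentive constraints bind, as long as the binding ones form no cycle.

\subsection{Illustrative Example}\label{sec_example}
Two dealers sell two car models, $X=\{1,2\}$, to two equally numerous types. Values and gross profits are as follows:
\begin{center}
\begin{tabular}{c|ccc}
 & $v(1,\theta)$ & $v(2,\theta)$ & $\pi(x,y,\theta)$\\ \hline
$\theta_1$ & $4$ & $5$ & $y-4$\\
$\theta_2$ & $4$ & $7$ & $y$
\end{tabular}
\end{center}
The manufacturer wants type $\theta_j$ to buy model $j$. Condition (DU) holds because $4+7\neq5+4$. The supporting prices are those with $p_1\leq4$ and $1\leq p_2-p_1\leq3$, so $\bar p=(4,7)$. At the target prices $\hat p=(3,5)$, all incentive and participation constraints are slack.

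\section{Main Results}\label{sec_results}
\subsection{Own-sales Policies}\label{sec_own}
Take the example with $\hat p=(3,5)$. For $|\delta|\leq1/2$, the prices $(3+\delta,5-\delta)$ support the same consumption rule and yield the same total profit. They therefore generate the same distribution regulation, which cannot single out $\delta=0$. The next proposition shows that the problem is general.

\begin{prop}\label{prop_quota}
Suppose that $m_0=0$, $|X|\geq2$ and (DU) holds. Under $\hat\psi_{distr}$,
\begin{enumerate}[(i)]
\item if $\hat p$ is not maximal, then a continuum of different price vectors are paid in pure equilibria;
\item if $\hat p$ is maximal and $\hat x$ is one-to-one, then there is a pure equilibrium without trade.
\end{enumerate}
\end{prop}

This contradicts the ``if'' direction of Theorem 2(ii) in \citet{lixing}. Their proof ends by asserting that competition brings prices to their targets, but zero profit is one equation in $|X|$ prices. Other own-sales policies need not do better.

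\begin{prop}\label{prop_own}
In the example of Section \ref{sec_example} with $\hat p=(3,5)$, no own-sales policy fully implements the target.
\end{prop}

The principal faces a dilemma. To remove an overcharge on model 1, she would like to let a dealer specialize in that model. But then both dealers can specialize in it and pool all customers, while each dealer's record looks acceptable in isolation. The proofs of both propositions remain valid if fees may be infinite, and also if only pure equilibria are considered.

\subsection{Indexed Fee Schedule}\label{sec_index}
Our main result characterizes the targets that can be fully implemented.

\begin{thm}\label{thm_main}
An IC-IR target is fully implemented by some policy if and only if it satisfies (DU). More precisely:
\begin{enumerate}[(i)]
\item if (DU) holds, then for every $\varepsilon\geq0$, $\hat\psi_{index}$ has a pure equilibrium that achieves intermediated implementation, in which all intermediaries post the prices $\hat p$;
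\item if (DU) holds, and either $\varepsilon>0$ or $\hat p$ is not maximal, then every equilibrium under $\hat\psi_{index}$ achieves intermediated implementation;
\item if (DU) fails, then every policy has an equilibrium in which, with probability one, all agents of some type $\theta$ choose an option other than $\hat x(\theta)$.
\end{enumerate}
\end{thm}

\paragraph{Proof sketch} We describe the ideas here and give the proof in Appendix \ref{sec_a3}.

\paragraph{Part (i)} A deviator who cuts some prices attracts all intended buyers of the discounted goods. If market sales stay on target, (DU) implies that nobody has switched goods, so the deviator serves the same buyers for less. Otherwise it oversells some good and pays the surcharge.

\paragraph{Part (ii)} The fee has two properties. First, when market sales are far from the target, the industry as a whole loses money on its sales. Second, a strictly incentive compatible menu priced at or above $\hat p$ is safe: it triggers no surcharge and makes no loss, whatever rivals do.

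Given an equilibrium, we let each intermediary replace its menu by a nearly safe one. The new menu raises prices that are below target, keeps the markets that the old menu served at a markup, and undercuts the highest markups that occur. In every realization, the sum of the $I$ unilateral deviation profits is, in the limit, at least the industry's equilibrium profit. Since no deviation is profitable, equality must hold almost surely, and this forces the target outcome.

\paragraph{Part (iii)} Without (DU), some type is indifferent at every supporting price vector. Agents can therefore avoid the target consumption rule at every profile of menus. We show that some response of this kind is part of an equilibrium.

\paragraph{Discussions} Part (iii) uses mixed strategies. They are not needed when $\pi$ is independent of $\theta$. In that case, take any pure equilibrium that achieves the target and rotate a small mass of agents along a cycle of indifferences, each taking over the bundle and seller of the next. Sales and profits are unchanged, so the result is a pure equilibrium that misses the target.

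The lump sum $\varepsilon$ serves only to rule out a shutdown of the market. If prices are not maximal, a lone entrant earns a profit by posting prices near $\bar p$. If they are maximal, a charge on inactive intermediaries can be unavoidable.

\begin{prop}\label{prop_exit}
In the example of Section \ref{sec_example} with $\hat p=(4,7)$, no policy that allows free exit fully implements the target.
\end{prop}

Insisting on free exit nevertheless costs only an arbitrarily small change in prices.

\begin{cor}\label{cor_virtual}
Condition (DU) holds if and only if every neighborhood of $\hat p$ contains a vector $p\in W$ such that $(\hat x,p)$ is fully implemented by a policy that allows free exit.
\end{cor}

\section{Extensions}\label{sec_extension}
\paragraph{General utilities} Now let $u(x,y,\theta)$ be any function that is continuous and strictly decreasing in $y$ and negative at $\bar y$. Buying nothing still gives zero. An \emph{assignment at} $p\in(\mathbb{R}\cup\{\infty\})^X$ distributes each type over its best options at the prices $p$, where an infinite price means that the good is unavailable. We replace (DU) by the requirement that market sales identify who consumes what.

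\begin{defn}\label{defn_u}
The target satisfies \emph{(U)} if every assignment with market sales $m$, at any price vector, gives $\hat x(\theta)$ to all agents of each type $\theta$.
\end{defn}

With quasi-linear utilities, (U) is equivalent to (DU) (Lemma \ref{lem_du}).

\paragraph{Correlated strategies} In a \emph{correlated equilibrium}, a state is drawn from an arbitrary probability space, and each intermediary sees a private signal of it before posting its menu. The agents' response may depend measurably on the state as well as on the menus. Every equilibrium is a correlated equilibrium.

\begin{thm}\label{thm_general}
Parts (i) and (ii) of Theorem \ref{thm_main} hold for general utilities with (U) in place of (DU). Moreover, the conclusion of Part (ii) holds for every correlated equilibrium.
\end{thm}

Say that \emph{strict single crossing} holds if $\Theta$ and $\hat x(\Theta)$ can be linearly ordered so that, for $\theta<\theta'$, $x<x'$ and any prices, type $\theta'$ strictly prefers $x'$ to $x$ whenever type $\theta$ weakly does.

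\begin{cor}\label{cor_sc}
Under strict single crossing, $\hat\psi_{index}$ with any $\varepsilon>0$ fully implements any IC-IR target. If the target prices are not maximal, $\varepsilon=0$ suffices.
\end{cor}

\begin{proof}
An assignment with market sales $m$ uses only options in $\hat x(\Theta)$, and it never gives a higher type a lower option than it gives a lower type. Only one joint distribution with marginals $P$ and $m$ has this property, namely the one that matches quantiles. Hence (U) holds.
\end{proof}

\section{Other Applications}\label{sec_application}
We revisit two applications of \citet{lixing}.

\subsection{Healthcare Regulation}
A patient with wealth $e$ suffers a loss $\ell$ with privately known probability $\theta\in(0,1)$. A plan pays an indemnity $x>0$ for a premium $y$, and the insurer earns $y-\theta x$. The patient's expected utility is
\[
\theta\,\phi(e-\ell+x-y)+(1-\theta)\,\phi(e-y),
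\]
where $\phi:\mathbb{R}\to\mathbb{R}$ is continuous and strictly increasing. We obtain $u$ by subtracting the value of this expression at $(x,y)=(0,0)$.

Compare $(x,y)$ with $(x',y')$, where $x'>x\geq0$. If $y'\leq y$, everyone strictly prefers the second plan. If $y'>y$, a patient who weakly prefers it must gain in the loss state, so its advantage is strictly increasing in $\theta$. Thus Corollary \ref{cor_sc} applies. Plan subsidies indexed to market-wide enrollment, with the small lump sum if premiums are maximal, fully implement any IC-IR system of plans and premiums, whatever the risk attitude $\phi$. Li and Xing allow many loss states but require CARA utility. Their transformation makes that model quasi-linear, so Theorem \ref{thm_main} covers it.

\subsection{Income Redistribution}
A worker receives an after-tax income $x$ for a performance $y$ and has utility $x-d(y,\theta)$. The disutility $d$ is continuous, strictly increasing and unbounded above in $y$. For $y'>y$, the difference $d(y',\theta)-d(y,\theta)$ is strictly decreasing in ability $\theta>0$. The employer earns $y-x$ if $y$ is output, and $\theta y-x$ if $y$ is hours.

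If the target employs everyone, strict single crossing holds, although utility is not quasi-linear in $y$. By Corollary \ref{cor_sc}, payroll taxes indexed to the economy-wide income distribution fully implement the target under either form of contract, with the same proviso on maximal prices. No firm needs to meet a hiring quota.

\section{Conclusion}\label{sec_conclusion}
Regulating each intermediary's product mix suppresses the competition that would determine individual prices. Regulating the mix of the whole market preserves that competition. In quasi-linear economies, it fully implements every target that any sales-based policy can.

Three questions remain open. When prices are maximal and free exit is required, we have an impossibility example and an approximation result, but no exact characterization. Outside the quasi-linear case, we prove only that (U) is sufficient. Finally, our constants grow as $\eta$ shrinks, so the argument does not cover a continuum of types.

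\appendix
\section{Omitted Proofs}\label{sec_proofs}
\subsection{Preliminaries}\label{sec_a1}
In this subsection, utilities are as in Section \ref{sec_extension} unless stated otherwise.

The \emph{price vector} $p^i$ of intermediary $i$ lists its lowest price for each good, with $p^i_x=\infty$ if it does not offer $x$. The \emph{market price} is $p=p^1\wedge\dots\wedge p^I$. Buyers of $x$ pay $p_x$, and the agents' choices form an assignment at $p$. We write $a(x,\theta)$ for the mass of type $\theta$ that chooses $x$. Define
\[
h(x,y,\theta)=\pi(x,y,\theta)-\hat\pi(x),\quad g_x(y)=\sum_{\theta\in\Theta_x}P(\theta)h(x,y,\theta),\quad G(p)=\sum_{x\in X}g_x(p_x).
\]
Each $g_x$ is continuous and strictly increasing, with $g_x(\hat p_x)=0$. Also, $h\leq B$ at every price an agent would pay, and $\eta\leq m_x\leq1$ for $x\in X$.

For $p\in W$, the \emph{tie graph} on $X_0$ has an edge $x\to x'$, where $x'\neq x$, if some type in $\Theta_x$ is indifferent between $x$ and $x'$ at $p$. Let $W^\circ$ be the open set of those $p\in W$ at which there is no edge.

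\begin{lem}\label{lem_lattice}
\begin{enumerate}[(i)]
\item $W$ is closed, bounded above, and closed under $\vee$ and $\wedge$. Both $W$ and each set $\{w\in W:w\leq q\}$ with $q\geq\hat p$ have a largest element.
\item If the tie graph at $p\in W$ is acyclic, then every neighborhood of $p$ contains a vector $w\in W^\circ$ such that $w_x<p_x$ whenever $p_x>\hat p_x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) $W$ is closed by continuity, and its coordinates are below $\bar y$. The utility of any option at $p\vee p'$ is the minimum of its utilities at $p$ and $p'$. At $p\wedge p'$ it is the maximum. Both operations preserve the inequalities that define $W$. To find the largest element of one of the stated sets, maximize each coordinate over its compact part above $\hat p$ and take the join of the maximizers.

(ii) Suppose $x\to x'$ is an edge due to type $\theta$, and $p_x\leq\hat p_x$. Then
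\[
u(x',p_{x'},\theta)=u(x,p_x,\theta)\geq u(x,\hat p_x,\theta)\geq u(x',\hat p_{x'},\theta),
\]
so $p_{x'}\leq\hat p_{x'}$. Hence $p\leq\hat p$ on the set $R$ of goods that can be reached from $0$. List the goods outside $R$, then $0$, then the goods in $R$, in such a way that every edge points forward. This is possible because the graph is acyclic and no edge leaves $R\cup\{0\}$.

We change one price at a time, by an amount small enough to preserve all strict preferences for target options. First lower the prices outside $R$, starting from the front of the list. When a good's turn comes it has no incoming edge, so the cut keeps the vector in $W$ and removes the good's outgoing edges. Then raise the prices in $R$, starting from the back. When a good's turn comes it has no outgoing edge, so the increase keeps the vector in $W$ and removes its incoming edges. No edge remains.
\end{proof}

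\begin{lem}\label{lem_du}
\begin{enumerate}[(i)]
\item Under (U), the tie graph is acyclic at every $p\in W$.
\item Let utilities be quasi-linear. If (DU) holds, so does (U). If (DU) fails, the tie graph has a cycle at every $p\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Moving the same small mass of agents along each edge of a cycle would give a second assignment with market sales $m$.

(ii) Fix $p\in W$. Prices cancel around a cycle, so the difference between the two sums in Definition \ref{defn_du} is the sum of the nonnegative slacks of $k$ incentive constraints at $p$. Thus (DU) fails if and only if the tie graph at $p$ has a cycle.

If (DU) holds, Lemma \ref{lem_lattice} therefore gives some $w\in W^\circ$. Let $a$ be an assignment at any $q$ with market sales $m$. All goods are sold, so $q$ is finite, and $a$ gives at least as much total utility at $q$ as $\hat x$ does. The two have equal market sales, so the same comparison holds at $w$. At $w$, each type's target is its unique best option. Hence $a$ agrees with $\hat x$.
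\end{proof}

We use two devices to construct equilibria.

\paragraph{The loyal response} Suppose all intermediaries post the same price vector, and all agents of a given type choose the same option. If one intermediary changes its price vector, each type that can strictly gain moves as a bloc to its best offer from the deviator. Every other type keeps its option and, if it buys, buys from a fixed nondeviator. Remaining ties, here and at all other profiles, are broken by a fixed order. This response is optimal for agents because $I\geq2$.

\paragraph{The joint lottery} Suppose each intermediary offers all goods at prices no higher than $\bar y$. Let it add one more bundle at the price $\bar y+\xi_i$, where $\xi_i$ is uniform on $[0,1)$ and independent of everything else. This does not change its price vector. Agents compute the fractional part $\xi$ of the sum of the highest prices in the nonempty menus. Then $\xi$ is uniform and independent of the price vectors, even after a unilateral deviation. Agents can thus use $\xi$ as a public randomization device.

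\subsection{Proofs of Section \ref{sec_own}}\label{sec_a2}
\paragraph{Proof of Proposition \ref{prop_quota}}
\begin{proof}
By Lemmas \ref{lem_lattice} and \ref{lem_du}, (U) holds and $W^\circ$ is dense in $W$.

Part (i): Take any $p\in W$ with $G(p)=0$. Let all intermediaries post $p$, and let each type buy its target good and split equally among them. Each intermediary earns zero. Under the loyal response, a deviator with price vector $q$ sells only goods with $q_x<p_x$. If it is active and avoids the penalty, it sells all goods. It has then cut all prices and serves every agent, so its sales are $m$. By (U), it earns $G(q)<0$. Hence $p$ is paid in a pure equilibrium.

Since $G(\bar p)>0$, the open set $\{w\in W^\circ:G(w)>0\}$ is nonempty. Take $w$ in it and let $\mathbf{1}=(1,\dots,1)$. Because $m_0=0$, we have $w-s\mathbf{1}\in W$ for all $s\geq0$, and $G(w-s\mathbf{1})=0$ for some such $s$. As $|X|\geq2$, the open set meets a continuum of lines parallel to $\mathbf{1}$. Each gives a different equilibrium price vector.

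Part (ii): Let all menus be empty, and use the loyal response. An active deviator who avoids the penalty sells all $|X|=|\Theta|$ goods. Types move as blocs, so it serves every type and its sales are $m$. By (U), its price vector $q$ lies in $W$, and it earns $G(q)\leq G(\bar p)=0$.
\end{proof}

\paragraph{Proof of Proposition \ref{prop_own}}
\begin{proof}
Suppose an own-sales policy $\psi$ has an equilibrium that achieves intermediated implementation. We construct one that does not, using the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
sales $\nu$ & test prices & lower bound on $\psi(\nu)$ & upper bound on gross profit\\ \hline
$(\frac12,0)$ & $(3-\delta,\infty)$ & $-\frac12$ & $-U_1/2$\\
$(0,\frac12)$ & $(\infty,5-\delta)$ & $\frac52$ & $(7-U_2)/2$\\
$(1,0)$ & $(2-\delta,\infty)$ & $0$ & $2-U_2$\\
$(0,1)$ & $(\infty,4-\delta)$ & $2$ & $3-U_1$\\
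$(\frac12,\frac12)$ & $(3-\delta,5-\delta)$ & $2$ & $(7-U_1-U_2)/2$
\end{tabular}
\end{center}

In the given equilibrium, the market price is $(3,5)$ almost surely. By independence, each target bundle is offered with probability one by some dealer. So in each row, at least one dealer obtains the stated sales for sure by deviating to the test prices with a small $\delta>0$. These deviations are unprofitable, and letting $\delta\to0$ gives the third column.

Next suppose both dealers post a price vector that gives the two types utilities $U_1,U_2\geq0$ with $0\leq U_2-U_1\leq2$, and use the loyal response. A deviator who sells model 1 to $\theta_2$ also attracts $\theta_1$. One who sells model 2 to $\theta_1$ also attracts $\theta_2$. No deviator can do both. An active deviator therefore has one of the five listed sales vectors, with the same buyers as under the test prices. Since its buyers get more than $U_1$ and $U_2$, respectively, the fourth column bounds its gross profit.

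We thus have an equilibrium whenever on-path expected profits are nonnegative and $\psi$ is at least the fourth column in every row. Substitution shows that this holds in each of the following cases.

\paragraph{Case 1.} $\psi(\frac12,0)\leq0$. Both dealers post $(2,\infty)$, so $(U_1,U_2)=(2,2)$. Each serves half of each type and earns $-\psi(\frac12,0)\geq0$.

\paragraph{Case 2.} $\psi(0,1)=2$. Both post $(\infty,4)$, so $(U_1,U_2)=(1,3)$. Dealer 1 serves everyone, and both earn zero.

\bigskip

In the remaining cases, $\psi(\frac12,0)>0$ and $\psi(0,1)\geq2+\delta$ for some $\delta\in(0,\frac12)$.

\paragraph{Case 3.} $\psi(\frac12,\frac12)=2$. Both post $(3+\delta,5-\delta)$, so $(U_1,U_2)=(1-\delta,2+\delta)$. Dealer 1 serves everyone, and both earn zero.

\paragraph{Case 4.} $\psi(\frac12,\frac12)>2$. Reduce $\delta$ so that $\psi(\frac12,\frac12)\geq2+\delta/2$. Both post $(3+\delta,5)$, so $(U_1,U_2)=(1-\delta,2)$. Agents split between the dealers as in the given equilibrium. If that split is random, they reproduce its distribution with the joint lottery. Fees are as before and prices are weakly higher, so expected profits are nonnegative.

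\bigskip

In every case, some type does not get its target bundle.
\end{proof}

\subsection{Proofs of Sections \ref{sec_index} and \ref{sec_extension}}\label{sec_a3}
We prove Parts (i) and (ii) of Theorem \ref{thm_main} in the form of Theorem \ref{thm_general}, which suffices by Lemma \ref{lem_du}. Until the proof of Part (iii), utilities are general, (U) holds and the policy is $\hat\psi_{index}$. Put
\[
K=\kappa\eta-\lambda\geq\frac{5|X|B}{\eta},\qquad N=\sum_{x\in X}n_x,\qquad \Delta=\sum_{x\in X_0}(n_x-m_x)^+=\sum_{x\in X_0}(m_x-n_x)^+.
\]

\begin{lem}\label{lem_industry}
Take any menus and any optimal choices by agents. Let $p$ be the market price and $\Pi$ the sum of the intermediaries' net profits.
\begin{enumerate}[(i)]
\item If $\Delta\geq\eta/2$, then $\Pi\leq-BN-I\varepsilon(n_0-m_0)^+$.
\item If $\Delta<\eta/2$, then $p\in W$ and $\Pi\leq G(p\vee\hat p)$. Equality requires that $p\geq\hat p$ and that the assignment agree with $\hat x$.
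\end{enumerate}
\end{lem}

\begin{proof}
An oversold good has $n_x\geq\eta\geq\eta N$. Also, $N\geq\eta N$ and $(m_x-n_x)^+\leq\Delta$. Hence
\[
\sum_{x\in X}n_x\left(t_x(n)-\hat\pi(x)\right)\geq\kappa\eta N\Delta-\lambda N\Delta=KN\Delta,
\]
and therefore
\begin{equation}\label{eqn_total}
\Pi\leq\sum_{x\in X}\sum_{\theta}a(x,\theta)h(x,p_x,\theta)-KN\Delta-I\varepsilon(n_0-m_0)^+.
\end{equation}

(i) The double sum is at most $BN$, and $K\Delta\geq2B$.

(ii) Suppose no assignment at $p$ has market sales $m$. By the supply--demand form of Hall's theorem \citep{gale}, there is then a set $A$ of types with $P(A)>\sum_{x\in S}m_x$, where $S$ is the set of options that are best at $p$ for some type in $A$. Both sides are masses of sets of types, so they differ by at least $\eta$. As $\sum_{x\in S}n_x\geq P(A)$, we get $\Delta\geq\eta$, a contradiction. So some assignment at $p$ has market sales $m$, and (U) gives $p\in W$.

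The tie graph at $p$ is acyclic. Choose $r:X_0\to\{0,\dots,|X|\}$ that strictly increases along its edges. Let $\mu$ be the mass of agents who do not choose their target option. Each of them has moved along an edge, so
\[
\mu\leq\sum_{x\in X_0}\sum_\theta a(x,\theta)\left[r(x)-r(\hat x(\theta))\right]=\sum_{x\in X_0}r(x)(n_x-m_x)\leq|X|\Delta.
\]
Replacing $p$ by $p\vee\hat p$ weakly raises the double sum in (\ref{eqn_total}) and makes each value of $h$ at most $B$ in absolute value. The double sum is therefore at most $G(p\vee\hat p)+2B\mu$. Moreover, $N\geq\eta-\Delta>\eta/2$, so $KN\geq\frac52|X|B$. It follows that
\[
\Pi\leq G(p\vee\hat p)-\tfrac12|X|B\Delta.
\]
If $\Pi=G(p\vee\hat p)$, then $\Delta=\mu=0$. In that case $\Pi=G(p)$, which forces $p\geq\hat p$.
\end{proof}

\begin{lem}\label{lem_safe}
Suppose intermediary $i$ posts $w\in W^\circ$, and $p^j_x\neq w_x$ for all $j\neq i$ and $x\in X$. Under any optimal choices by agents, $i$ pays no lump sum, and its net profit on each good $x$ is at least $\min\{g_x(w_x),0\}$. That profit equals $g_x(w_x)$ if all of $\Theta_x$ buy $x$ from $i$.
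\end{lem}

\begin{proof}
Since $w\in W^\circ$, every type outside $\Theta_0$ has an offer with positive utility. So $n_0\leq m_0$, and the terms in $(n_0-m_0)^+$ vanish. For the same reason, only types in $\Theta_x$ buy $x$ from $i$.

If $i$ sells no $x$, its profit on $x$ is zero. Otherwise it is the only seller of $x$, so $\nu_i(x)=n_x\leq m_x$, and its net profit on $x$ is
\begin{equation}\label{eqn_good}
\sum_{\theta\in\Theta_x}a(x,\theta)h(x,w_x,\theta)+\lambda n_x(m_x-n_x).
\end{equation}
This gives the last claim.

Now evaluate (\ref{eqn_good}) with $\hat p_x$ in place of $w_x$. The sum is at least $-Bn_x$. Because $g_x(\hat p_x)=0$, it is also at least $-B(m_x-n_x)$. The second term is at least
\[
\lambda\,\frac{m_x}{2}\min\{n_x,m_x-n_x\}\geq B\min\{n_x,m_x-n_x\}.
\]
So (\ref{eqn_good}) is nonnegative at $\hat p_x$, and hence at any $w_x\geq\hat p_x$. Lowering the price from $\hat p_x$ to $w_x<\hat p_x$ reduces it by at most $-g_x(w_x)$, because $a(x,\theta)\leq P(\theta)$.
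\end{proof}

\paragraph{Proof of Theorem \ref{thm_main}(i)}
\begin{proof}
Let all intermediaries post $\hat p$. Let each type choose its target option, with buyers splitting equally among the intermediaries. Each intermediary earns zero.

Use the loyal response. Consider a deviation to $q$, and let $L=\{x\in X:q_x<\hat p_x\}$. Since $\hat p\in W$, the deviator sells only goods in $L$. Every type whose target lies in $L$ moves to the deviator, so nobody else sells these goods. Each option $x\notin L$ is chosen only by types in $\Theta_x$, so it has $n_x\leq m_x$.

If $\Delta=0$, then (U) implies that the deviator earns $\sum_{x\in L}g_x(q_x)\leq0$. If $\Delta>0$, then $\Delta\geq\eta$ because types move as blocs. The deviator is the only seller of every oversold good, and it sells at least $\eta$ units of each. Its profit is thus at most $B-\kappa\eta\Delta+\lambda\Delta=B-K\Delta<0$.
\end{proof}

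\paragraph{Proof of Theorem \ref{thm_main}(ii)}
\begin{proof}
Fix a correlated equilibrium. The price vectors $p^i$, the market price $p$ and the net profits $\Pi_i$ are random variables. Profits are bounded above, so their expectations are well defined. Let $\mathcal{E}$ be the event $\{\Delta<\eta/2\}$. By Lemma \ref{lem_industry}, $p\in W$ on $\mathcal{E}$.

\paragraph{Step 1.} Choose a price cap.

\bigskip

Consider the random vector that equals $p\vee\hat p$ on $\mathcal{E}$ and $\hat p$ elsewhere. Its support is a compact subset of $W$. Its coordinatewise essential supremum $z$ is the join of $|X|$ points of that support, so $z\in W$. Let $H=\{x\in X:z_x>\hat p_x\}$.

If $H$ is empty, put $c=\bar p$. Otherwise, apply Lemma \ref{lem_lattice}(ii) at $z$ to obtain a nearby vector $w$, and put $c=w\vee\hat p$. Since $I\geq2$ and $g_x(z_x)>0$ on $H$, we can take $w$ so close to $z$ that
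\begin{equation}\label{eqn_cap}
\hat p_x<c_x<z_x\quad\text{and}\quad I\,g_x(c_x)>g_x(z_x)\qquad\text{for all }x\in H.
\end{equation}
In both cases $c\in W$ and $c\geq\hat p$. If $\hat p$ is not maximal, then $G(c)>0$. We discard the null subset of $\mathcal{E}$ on which $p\leq z$ fails. On $\mathcal{E}$, the inequality $p_x>\hat p_x$ now implies $x\in H$.

\paragraph{Step 2.} Construct the deviations.

\bigskip

For a price vector $q$, let $f(q)$ be the largest element of $W$ below $(q\vee\hat p)\wedge c$. It exists by Lemma \ref{lem_lattice}, and $f(q)\geq\hat p$. By compactness, each set $\{q:f_x(q)\geq s\}$ is closed, so $f$ is Borel.

Let $Y^*$ be a countable dense subset of $\mathbb{R}$ that contains no atom of any of the random variables $p^j_x$. For $k\geq1$, consider the vectors $w\in W^\circ$ whose coordinates differ from those of $f(q)$ by less than $1/k$, and which have $w_x<f_x(q)$ whenever $f_x(q)>\hat p_x$. They form an open set, which is nonempty by Lemmas \ref{lem_lattice}(ii) and \ref{lem_du}(i). Let $w^k(q)$ be its first member in a fixed enumeration of $(Y^*)^X$. The map $w^k$ is Borel.

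In its $k$th deviation, intermediary $i$ posts $w^k(p^i)$ in place of its equilibrium menu. By the choice of $Y^*$, Lemma \ref{lem_safe} almost surely applies for all $k$. The deviation profits are therefore uniformly bounded below. Their limit inferior as $k\to\infty$, denoted by $V_i$, is nonnegative because $f(p^i)\geq\hat p$. No deviation is profitable, so Fatou's lemma gives
\begin{equation}\label{eqn_fatou}
\mathbb{E}[\Pi_i]\geq\mathbb{E}[V_i]\geq0\qquad\text{for all }i.
\end{equation}

\paragraph{Step 3.} Show that $\sum_iV_i>\sum_i\Pi_i$ almost surely outside $\mathcal{E}$.

\bigskip

Suppose first that $N>0$ or $\varepsilon>0$. Lemma \ref{lem_industry}(i) then gives $\sum_i\Pi_i<0$, since $N=0$ implies $n_0>m_0$. The claim follows from $V_i\geq0$.

Now suppose $N=0$ and $\varepsilon=0$. Then $\sum_i\Pi_i=0$, and $\hat p$ is not maximal by hypothesis. No posted bundle gives any type positive utility. Since $c\in W$, this implies $p^i\geq c$ and hence $f(p^i)=c$. In each deviation, $i$ sells every good to all of its intended buyers. So $V_i=G(c)>0$.

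\paragraph{Step 4.} Show that $\sum_iV_i\geq\sum_i\Pi_i$ almost surely on $\mathcal{E}$.

\bigskip

Say that $i$ \emph{claims} good $x$ if $p_x>\hat p_x$, and either $p^i_x=p_x$ or $p_x>c_x$. The vector $(p\vee\hat p)\wedge c$ belongs to $W$ and lies below $(p^i\vee\hat p)\wedge c$. Hence
\[
(p\vee\hat p)\wedge c\ \leq\ f(p^i)\ \leq\ (p^i\vee\hat p)\wedge c.
\]
If $i$ claims $x$, the two bounds agree in coordinate $x$, so $f_x(p^i)=\min\{p_x,c_x\}$. This exceeds $\hat p_x$ by (\ref{eqn_cap}). Therefore $w^k_x(p^i)<p_x$.

A type in $\Theta_x$ weakly prefers $(x,p_x)$ to every rival offer, because $p\in W$. So it strictly prefers the deviator's offer of $x$ to every rival offer. It also strictly prefers that offer to the deviator's other offers and to buying nothing, because $w^k(p^i)\in W^\circ$. By Lemma \ref{lem_safe}, the deviator's profit on a claimed good tends to $g_x(\min\{p_x,c_x\})$. Its profit on any other good has a nonnegative limit inferior.

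A good with $\hat p_x<p_x\leq c_x$ is claimed by at least one intermediary, and a good with $p_x>c_x$ is claimed by all of them. By (\ref{eqn_cap}) and Lemma \ref{lem_industry}(ii),
\begin{equation}\label{eqn_chain}
\sum_iV_i\ \geq\sum_{x:\,\hat p_x<p_x\leq c_x}g_x(p_x)+I\sum_{x:\,p_x>c_x}g_x(c_x)\ \geq\ G(p\vee\hat p)\ \geq\ \sum_i\Pi_i.
\end{equation}
The middle inequality is strict if $p_x>c_x$ for some $x$.

\paragraph{Step 5.} Conclude.

\bigskip

By (\ref{eqn_fatou}) and Steps 3 and 4, $\sum_iV_i=\sum_i\Pi_i$ almost surely. Hence $\mathcal{E}$ has probability one, and (\ref{eqn_chain}) holds with equality almost surely. So, almost surely, the assignment agrees with $\hat x$ and $\hat p\leq p\leq c$.

It follows that $z\leq c$, which contradicts (\ref{eqn_cap}) unless $H$ is empty. Thus $z=\hat p$, and $p=\hat p$ almost surely. Total net profit is then $G(\hat p)=0$, and (\ref{eqn_fatou}) gives $\mathbb{E}[\Pi_i]=0$ for every $i$. This also completes the proof of Theorem \ref{thm_general}.
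\end{proof}

\paragraph{Proof of Theorem \ref{thm_main}(iii)} We use the following result.

\begin{thm*}[\citealp{sz}]
Let $S_1,\dots,S_I$ be nonempty compact metric spaces. Let $Q$ be a bounded, upper hemicontinuous correspondence from $\prod_iS_i$ to $\mathbb{R}^I$ with nonempty, convex and compact values. Then $Q$ has a Borel selection such that the game with strategy sets $S_i$ and this selection as its payoff function has a Nash equilibrium in mixed strategies.
\end{thm*}

\begin{proof}[Proof of Part (iii)]
Fix any policy. A \emph{bloc outcome} sends each entire type either to one good at one intermediary or to the option $0$. There are finitely many bloc outcomes, so the fees at them are bounded in absolute value by some $\Psi$. Let $C$ be the largest value of $|v(x,\theta)-v(x',\theta)|$. Choose $M>|\bar y|$ such that
\[
P(\theta)\,\pi(x,C-M,\theta)<-2\Psi\qquad\text{for all }x\in X,\ \theta\in\Theta.
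\]

\paragraph{Step 1.} Solve an auxiliary game.

\bigskip

Let $S_i=[-M,\bar y]^X$. For a profile $s$ of such price vectors, let $O(s)$ be the set of bloc outcomes in which every type chooses optimally and some type does not get its target option. This set is nonempty. Indeed, if an optimal bloc outcome agrees with $\hat x$, then the market price is in $W$. By Lemma \ref{lem_du}(ii), some type is then indifferent and can be moved to another option.

For each bloc outcome $o$, the set $\{s:o\in O(s)\}$ is closed, and the net profits under $o$ are continuous in $s$. Let $Q(s)$ be the convex hull of the net profit vectors of the outcomes in $O(s)$. Then $Q$ satisfies the hypotheses above. Let $\gamma$ be the resulting selection and $\sigma$ a mixed equilibrium for it.

For each $s$, take the first subset of $O(s)$, in a fixed order, whose profit vectors are affinely independent and contain $\gamma(s)$ in their convex hull. The barycentric coordinates of $\gamma(s)$ define a lottery $\beta(s)$ over $O(s)$. It is Borel in $s$ and yields the expected profits $\gamma(s)$.

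\paragraph{Step 2.} Construct an equilibrium of the original game.

\bigskip

Each intermediary $i$ draws its price vector from $\sigma_i$ and takes part in the joint lottery. Given any menus, agents treat all prices above $\bar y$, including infinite ones, as $\bar y$. This does not change their best offers. If the resulting profile $s$ lies in $\prod_iS_i$, they use $\xi$ to draw an outcome from $\beta(s)$. No deviation that keeps all prices at or above $-M$ is then profitable.

Suppose exactly one intermediary $i$ posts a price below $-M$. Agents first draw an outcome from $\beta(s')$, where $s'$ replaces $i$'s prices by $(\bar y,\dots,\bar y)$. Each type that strictly prefers one of $i$'s offers then moves as a bloc to its best such offer. Remaining ties, here and at all other profiles, are broken by a fixed order.

If no type moves, $i$ earns what it would have earned by posting $(\bar y,\dots,\bar y)$, which is at least $-\Psi$. If some type moves, each of $i$'s customers pays less than $C-M$, since he could have bought the good priced below $-M$. Then $i$ earns less than $-\Psi$. The deviation is therefore no better than posting $(\bar y,\dots,\bar y)\in S_i$.

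We have constructed an equilibrium, and its outcome lies in $O(s)$ with probability one.
\end{proof}

\paragraph{Proof of Proposition \ref{prop_exit}}
\begin{proof}
Suppose a policy with free exit has an equilibrium that achieves intermediated implementation. Almost surely, no bundle posted in it gives any type positive utility.

Consider a menu that gives $\theta_1$ positive utility. It does the same for $\theta_2$, so it captures the whole market against any rival who offers no positive utility. If neither type is indifferent between the two models, the resulting sales are uniquely determined. The profit is then nonpositive, since this deviation is available in the given equilibrium. If a type is indifferent, let it buy model 2. Slightly cutting the price of model 2 gives the same sales without indifference, so the profit is again nonpositive by continuity. We use this response below.

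If a deviating menu gives neither type positive utility, we let it make no sales. The remaining deviations have price vectors $q$ with $q_1\geq4$ and $5\leq q_2<7$. Let $R_i$ be dealer $i$'s net profit when it sells model 2 to all of $\theta_2$ at the price $7$ and $\theta_1$ buys nothing.

\paragraph{Case 1.} $R_1<0$ and $R_2<0$. Let both menus be empty, and let agents decline offers with zero utility. Each remaining deviation by dealer $i$ earns less than $R_i$. So there is an equilibrium without trade.

\paragraph{Case 2.} $R_i\geq0$ for some $i$. Let both dealers post $(4,7)$, let $\theta_2$ buy model 2 from $i$, and let $\theta_1$ buy nothing. Both profits are nonnegative.

Consider one of the remaining deviations by dealer $j$, and let $k$ be the least positive integer with $q_2\leq7-1/k$. The menu $\{(2,7-1/k)\}$ is unprofitable for $j$ in the given equilibrium. So there is a mass $b_{jk}$ such that this menu earns at most zero when $\theta_2$ buys from $j$, a mass $b_{jk}$ of $\theta_1$ buys $(1,4)$ from the rival, and the rest of $\theta_1$ buys nothing. The same choices are optimal after the deviation to $q$, and they give $j$ at most zero. So there is an equilibrium in which $\theta_1$ is not served.
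\end{proof}

\paragraph{Proof of Corollary \ref{cor_virtual}}
\begin{proof}
Under (DU), Lemmas \ref{lem_lattice} and \ref{lem_du} give vectors $p\in W^\circ$ arbitrarily close to $\hat p$. They are not maximal because $W^\circ$ is open. Apply Theorem \ref{thm_main}(i) and (ii) to $(\hat x,p)$ with $\varepsilon=0$. The converse follows from Theorem \ref{thm_main}(iii), since (DU) does not depend on prices.
\end{proof}

\end{document}
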